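\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}

\title{Generic quantum ergodicity and the curvature law for plasmon resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Surface plasmons are expected to concentrate where the boundary of a particle is strongly curved. Ammari, Chow and Liu obtained a law of this kind for individual modes under two hypotheses: strict convexity, and ergodicity of the Hamiltonian flow of the Neumann--Poincar\'e symbol. We show that a typical particle needs no hypothesis. For a dense $G_\delta$ set of closed $C^3$ surfaces in $\R^3$, of any genus, the energy of almost every plasmon is asymptotically distributed with an explicit density, quadratic in the principal curvatures, up to one constant for each component of the region where that density is positive. On a generic convex body the density is proportional to $3\mathcal H^2-K$. The proof combines a quantum ergodicity theorem for a non-elliptic symbol of class $C^1$ with a theorem of Oxtoby--Ulam type for its flow.
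\end{abstract}

\medskip
\noindent{\bf Keywords:} surface plasmon resonance, Neumann--Poincar\'e operator, quantum ergodicity, curvature, generic ergodicity

\noindent{\bf Mathematics Subject Classification:} 58J51, 35P20, 37A25, 31B10

\section{Introduction}

\subsection{Mathematical setup}
Let $M$ be a closed, connected, orientable surface, and let $\mathcal E$ be the set of $C^3$ embeddings $F:M\to\R^3$. It is open in $C^3(M;\R^3)$, hence a Baire space. Each $F$ bounds a domain $D$, with outward normal $\nu$ and area element $d\sigma$. We identify $M$ with $\partial D$.

Let the permittivity $\gamma$ equal $\gamma_c$ in $D$ and $\gamma_m>0$ outside. A plasmon is a nonzero solution of $\nabla\cdot(\gamma\nabla u)=0$ that vanishes at infinity. Introduce the single-layer potential and the Neumann--Poincar\'e (NP) operator,
\[
\mathcal S\phi(x)=\int_{\partial D}\frac{\phi(y)\,d\sigma(y)}{4\pi|x-y|},\qquad
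\mathcal K^*\phi(x)=\int_{\partial D}\frac{\langle x-y,\nu(x)\rangle}{4\pi|x-y|^3}\,\phi(y)\,d\sigma(y).
\]
Plasmons are the fields $u=\mathcal S\phi$ with $\mathcal K^*\phi=\lambda\phi$ and $\lambda=(\gamma_c+\gamma_m)/(2(\gamma_c-\gamma_m))$. The operator $\mathcal K^*$ is compact and self-adjoint on $H^{-1/2}(\partial D)$ for the inner product $\langle\mathcal S\phi,\phi'\rangle$, which is equivalent to the usual one; see \cite{KPS}. List its positive and negative eigenvalues $\lambda_j^\pm$ by decreasing modulus, and let $\phi_j^\pm$ be any real orthonormal system of corresponding eigenfunctions. The energy distributions
\[
e_j^\pm=|\nabla\mathcal S\phi_j^\pm|^2\,dx
\]
are probability measures on $\R^3$. Our subject is their behaviour as $j\to\infty$.

Let $\II$ be the second fundamental form, positive on spheres. Let $\kappa_1,\kappa_2$ be the principal curvatures, $\mathcal H=(\kappa_1+\kappa_2)/2$ and $K=\kappa_1\kappa_2$. With $t_\pm=\max(\pm t,0)$, put
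\begin{equation}\label{eq:rho}
\rho_\pm=\frac1{2\pi}\int_0^{2\pi}(\kappa_1\cos^2\theta+\kappa_2\sin^2\theta)_\pm^2\,d\theta,
\qquad\text{so that}\quad \rho_++\rho_-=\frac{3\mathcal H^2-K}{2}.
\end{equation}
The open set $M_\pm=\{\rho_\pm>0\}$ consists of the points having a principal curvature of sign $\pm$. For each component $\Gamma$ of $M_\pm$, normalize $\rho_\pm d\sigma|_\Gamma$ to a probability measure. Let $\mathcal C_\pm$ be the closed convex hull of these measures. Closures and distances refer to a metric for weak convergence of probability measures on $\R^3\cup\{\infty\}$.

\begin{Definition}
An embedding \emph{obeys the curvature law} if, for each sign with $M_\pm\neq\emptyset$ and every choice of the eigenfunctions, $\dist(e_j^\pm,\mathcal C_\pm)\to0$ along a set of indices of density one.
\end{Definition}

\subsection{Physical relevance and connection to existing studies}
The NP eigenvalues determine the permittivities at which a small metallic particle resonates. The measures $e_j^\pm$ record where the resonant energy is stored, which is what matters for sensing and field enhancement. The eigenvalues obey a Weyl law governed by the Willmore energy \cite{Mi,MR}. On strictly convex bodies the high modes localize near the boundary \cite{AKMN}. Computations in \cite{BLLW} indicate that, along the boundary, the modes favour points of high curvature.

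The closest work is that of Ammari, Chow and Liu \cite{ACL}. They assume that $\mathcal K^*$ is elliptic. This is their Assumption (A), and in $\R^3$ it means strict convexity. They relate sums of squared eigenfunctions over spectral windows to the curvature, and they describe individual eigenfunctions through the ergodic decomposition of a Hamiltonian flow. The description depends on the curvature alone when the flow is ergodic, but they give no surface for which it is. They also expect Assumption (A) to be removable, and leave open the singular dynamics that arises without it. The sequel \cite{ACLS} treats integrable flows, again under Assumption (A).

Some restriction on the shape is unavoidable. On the ball, the standard spherical harmonics of degree $n$ and order at least $n/2$ carry asymptotically no energy near the poles, so the curvature law fails. Our main result says that such shapes are exceptional.

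\begin{Theorem}\label{thm:main}
There is a dense $G_\delta$ subset of $\mathcal E$ whose elements obey the curvature law and for which $M_\pm$ have finitely many components. In particular, for these embeddings, whenever $M_\pm$ is nonempty and connected,
\[
e_j^\pm\ \rightharpoonup\ \frac{\rho_\pm\,d\sigma}{\int_{\partial D}\rho_\pm\,d\sigma}
\]
along a set of indices of density one.
\end{Theorem}

If $\mathcal H>0$, then $M_+$ is the whole surface, whatever its genus. On a generic strictly convex body, the energy of almost every plasmon is distributed in proportion to
\[
4(3\mathcal H^2-K)=3\kappa_1^2+2\kappa_1\kappa_2+3\kappa_2^2 .
\]
The weights \eqref{eq:rho} come from Liouville measure, whereas those of \cite{ACL} are written in terms of Riemannian measure on the level sets of the symbol.

\subsection{Discussion of the technical novelty}
The proof has a quantum part and a classical part. For the quantum part, we observe that the singular flow on a non-convex surface is a time change of a divergence-free vector field $Y$ on the whole cosphere bundle. For a $C^3$ surface $Y$ is only continuous, and Egorov's theorem is not available. We show instead that every set of eigenfunctions of positive density produces a bounded weak first integral of $Y$. This gives a version of the theorem of Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Sh,Ze,CdV} without ellipticity. The passage from averages to individual eigenfunctions is the convexity argument of Sunada and Zelditch \cite{Su,Ze2}. Semiclassical measures for rough coefficients are studied in \cite{BDL,GW}.

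The classical part shows that a generic $Y$ has only locally constant weak first integrals away from the zeros of the symbol. The Baire category framework goes back to Oxtoby and Ulam \cite{OU}. A recent preprint of Tang and Li \cite{TL} treats generic volume-preserving $C^1$ diffeomorphisms by random perturbations supported in small balls. Here we cannot perturb locally in phase space: we can only move the surface, and this affects rays of all directions at once. We use a cascade of thin corrugated strips. Each deflects a ray by much more than its own wavelength, so the cascade amplifies randomness from an arbitrarily fine scale to a fixed one. We then compare the flow with a Markov chain by excluding recollisions, as in Gallavotti's treatment of the Lorentz gas \cite{Ga}; compare also \cite{KP}.

Section \ref{sec:symbols} contains estimates for layer potentials on $C^3$ surfaces. Section \ref{sec:QE} proves the quantum ergodicity theorem. Section \ref{sec:screens} constructs the cascade, and Section \ref{sec:generic} proves generic ergodicity and Theorem \ref{thm:main}.

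\section{Symbols of potential operators on $C^3$ surfaces}\label{sec:symbols}

Fix a smooth metric $g_0$ on $M$, with area element $dx$, pairing $\langle\cdot,\cdot\rangle$ and Sobolev norms $\|\cdot\|_s$. Write charges as $\phi\,d\sigma=\psi\,dx$. Then $\mathcal S$ and $\mathcal K^*$ become operators $S$ and $L$ with kernels
\[
\frac1{4\pi|F(x)-F(y)|},\qquad \frac{\langle F(x)-F(y),n(x)\rangle}{4\pi|F(x)-F(y)|^3},\qquad n=\frac{d\sigma}{dx}\,\nu\in C^2,
\]
and Plemelj's identity reads $SL=L^*S$. For smooth $F$ they are classical pseudodifferential operators of order $-1$, with principal symbols (see \cite{MR,ACL})
\begin{equation}\label{eq:symbols}
s(x,\xi)=\frac1{2|\xi|}\frac{dx}{d\sigma},\qquad H(x,\xi)=\frac{\II(\bt,\bt)}{4|\xi|}.
\end{equation}
Here lengths refer to the induced metric, and $(\be,\bt)$ is an orthonormal frame with $\xi(\bt)=0$. For $F\in\mathcal E$, formula \eqref{eq:symbols} defines $C^1$ functions on $T^*M\setminus0$ that depend continuously on $F$. We use the semiclassical calculus of \cite{Zw}, with a quantization $\Op_h$ that is self-adjoint on real symbols.

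\begin{Lemma}\label{lem:rough}
Let $F,F'\in\mathcal E$ with $\delta=\|F-F'\|_{C^3}$ small. Primes refer to $F'$.
\begin{enumerate}
\item[(i)] For $-1\le t\le0$, the operators $S,L,L^*$ are bounded from $H^t$ to $H^{t+1}$, and they differ from $S',L',L'^*$ by $O(\delta)$ in that norm.
\item[(ii)] Let $B\in C_c^\infty(T^*M\setminus0)$ be real and $B_h=\Op_h(B)$. Then
\[
(L-L')^*B_h-B_h(L-L')=E_1+E_2,\qquad \|E_1\|_{L^2\to L^2}\le C\delta h^2,\quad \|E_2\|_{\rm HS}\le C\delta h .
\]
\end{enumerate}
The constants depend on $F$ and $B$, but not on $F'$ or $h$.
\end{Lemma}

\begin{proof}
Away from the diagonal the kernels are $C^2$, and this part can be included in the remainder $R$ below. Near the diagonal, work in a chart and put $z=y-x$ and $P(x,y)=\langle F(y)-F(x),n(y)\rangle$. Since $\langle\partial F,n\rangle=0$,
\[
\partial_yP=\langle F(y)-F(x),\partial n(y)\rangle,\qquad \partial_xP=-\langle\partial F(x),n(y)-n(x)\rangle .
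\]
Hence $P$ is a quadratic form in $z$, with coefficients $C^1$ in $x$, plus a term $P_1$ satisfying $|P_1|+|z||\nabla P_1|+|z|^2|\nabla_y^2P_1|\le C|z|^3$. The same holds for $P(y,x)$ and for $|F(y)-F(x)|^2$. Each of the three kernels therefore equals $k(x,z)+R(x,y)$, where $k$ is $C^1$ in $x$ and smooth, even and homogeneous of degree $-1$ in $z$, and
\begin{equation}\label{eq:R}
|R|+|z||\nabla R|+|z|^2|\nabla_y^2R|\le C .
\end{equation}
Expanding $k$ in a Fourier series in $z/|z|$ and using a partition of unity, we write each operator as $\sum_lc_l(x)T_l+R$. The $T_l$ are fixed pseudodifferential operators of order $-1$ with real principal symbols and seminorms growing polynomially in $l$. The $c_l$ are real, and $\|c_l\|_{C^1}$ decays rapidly. Differentiating along the segment from $F$ to $F'$ gives the same decomposition for the differences, with an extra factor $\delta$ in all bounds.

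By \eqref{eq:R} and Schur's test, $R$ maps $L^2$ to $H^1$, and so does the sum. Duality and interpolation give (i).

For (ii), apply the decomposition to $(L-L')^*$. We have $T_lB_h=hC_{l,h}+O(h^2)$, where $C_{l,h}$ quantizes a real compactly supported symbol. Schur's test gives $\|[c_l,C_{l,h}]\|\le C_lh\|c_l\|_{C^1}$, with $C_l$ growing polynomially. Thus the operator $\sum c_lT_lB_h$ differs from its adjoint by $O(\delta h^2)$.

It remains to bound $RB_h$. Split $R(x,\cdot)$ by a cutoff at $|z|\sim h$. The inner part has $L^2$ norm $O(\delta h)$ and the outer part has $H^2$ norm $O(\delta/h)$. Since $B$ vanishes near $\xi=0$, we have $\|B_h\|_{H^2\to L^2}=O(h^2)$. So $\|B_hR(x,\cdot)\|_0=O(\delta h)$ uniformly in $x$, and $\|RB_h\|_{\rm HS}=O(\delta h)$.
\end{proof}

\section{Weyl's law and quantum ergodicity without ellipticity}\label{sec:QE}

\subsection{Hamiltonian flow of the principal symbol}
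Let $\pi:X\to M$ be the unit cosphere bundle of $g_0$, let $\alpha=\xi\cdot dx|_X$, and let $m$ be the measure $|\alpha\wedge d\alpha|$, normalized to mass one. Put $a=H|_X$ and define $Y=Y_F$ by
\[
\iota_Y(\alpha\wedge d\alpha)=d(a\alpha).
\]
This vector field is continuous and divergence-free on all of $X$, and $F\mapsto Y_F$ is continuous from $C^3$ to $C^0$. Let $\theta$ be the fibre angle, and $\be_0$ the $g_0$-unit vector dual to $z\in X$. A direct computation gives
\begin{equation}\label{eq:Y}
v:=\pi_*Y=a\,\be_0-(\partial_\theta a)\,\be_0^\perp,\qquad Ya=a\,\mathcal Ra,
\end{equation}
where $\mathcal R$ is the Reeb field of $\alpha$. The map $z\mapsto|a(z)|z$ identifies $\{\pm a>0\}$ with $\{H=\pm1\}$ and pulls $\xi\cdot dx$ back to $\pm a\alpha$. Together with \eqref{eq:Y}, this shows that on $\{H\ne0\}$ the Hamiltonian field of $H$ projects to $-|\xi|_{g_0}^{-2}Y$.

By \eqref{eq:Y} we have $|Ya|\le C|a|$ and $|v|\ge|a|$, and $v$ can vanish only where $K=0$. The $C^1$ norm of $v$ is controlled by the $C^3$ norm of $F$. Hence trajectories $z(t)$ make no short loops:
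\begin{equation}\label{eq:noloop}
|v(z(0))|\ge\eta\quad\Longrightarrow\quad \dist(\pi z(t),\pi z(t'))\ge\tfrac12\eta|t-t'|\quad\text{for }|t|,|t'|\le c\eta .
\end{equation}
The constants $C,c$ are locally uniform in $\mathcal E$.

\begin{Definition}
A \emph{weak first integral} is a function $g\in L^\infty(X)$ with $\int g\,YB\,dm=0$ for all $B\in C^\infty(X)$. We call $F$ \emph{ergodic} if every weak first integral is almost everywhere constant on each component of $\{a\ne0\}$.
\end{Definition}

For smooth $F$, this is the usual ergodicity of the Hamiltonian flow on each component of $\{H=\pm1\}$.

\subsection{Weyl's law}

\begin{Lemma}\label{lem:weyl}
For $F\in\mathcal E$, as $\lambda\downarrow0$,
\[
\#\{j:|\lambda_j^\pm|>\lambda\}=\lambda^{-2}\Big(\frac1{64\pi}\int_{\partial D}\rho_\pm\,d\sigma+o(1)\Big).
\]
\end{Lemma}

\begin{proof}
For smooth $F$ this is \cite[Theorem 1.1]{MR}. In general, take a smooth $F'$ at distance $\delta$ from $F$. By Lemma \ref{lem:rough}(i),
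\[
|\langle(S-S')\psi,\psi\rangle|\le C\delta\|\psi\|_{-1/2}^2,\qquad |\langle(SL-S'L')\psi,\psi\rangle|\le C\delta\|\psi\|_{-1}^2 .
\]
Restrict to the span of the eigenfunctions of $\Delta_{g_0}$ with frequency at least $\sqrt\delta/\lambda$. This space has codimension $O(1+\delta\lambda^{-2})$, and on it the second bound is at most $C\sqrt\delta\,\lambda\|\psi\|_{-1/2}^2$. Apply the min--max principle to $\langle SL\psi,\psi\rangle/\langle S\psi,\psi\rangle$, and let first $\lambda$ and then $\delta$ tend to zero.
\end{proof}

\subsection{Quantum ergodicity}

\begin{Theorem}\label{thm:QE}
Every ergodic $F\in\mathcal E$ obeys the curvature law.
\end{Theorem}

\begin{proof}
We treat the sign $+$ and omit it from the notation. The other sign is identical. Write $\phi_j\,d\sigma=\psi_j\,dx$.

\emph{Step 1: reduction to averages.} The probability measures at distance at least $\eps$ from $\mathcal C$ form a compact set. It is covered by finitely many closed convex sets disjoint from $\mathcal C$. If the law fails, one such convex set contains $e_j$ for a set of indices of positive upper density. By Lemma \ref{lem:weyl}, there are then a sequence $h\to0$ and sets
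\[
I_h\subset\{j:h\le\lambda_j\le2h\},\qquad \#I_h\ge ch^{-2},
\]
such that the averages of $e_j$ over $I_h$ converge to a measure outside $\mathcal C$. We show that every limit of such averages lies in $\mathcal C$.

\emph{Step 2: a limit measure with bounded density.} Let $\psi=\sum_{I_h}c_j\psi_j$ with $\sum|c_j|^2=1$. Then $\|\psi\|_{-1/2}\le C$. Since $\psi=L\sum\lambda_j^{-1}c_j\psi_j$, also $\|\psi\|_{1/2}\le C/h$. By interpolation $\|\psi\|_0^2\le C/h$. Therefore
\begin{equation}\label{eq:bessel}
h\|\psi_j\|_0^2\le C,\qquad h\sum_{j\in I_h}\|E\psi_j\|_0^2\le C\|E\|_{\rm HS}^2
\end{equation}
for every Hilbert--Schmidt operator $E$ on $L^2$. After passing to a subsequence, there is a positive Radon measure $\mu_0$ on $T^*M\setminus0$ such that
\[
\frac h{\#I_h}\sum_{j\in I_h}\langle\Op_h(A)\psi_j,\psi_j\rangle\to\int A\,d\mu_0,\qquad A\in C_c^\infty(T^*M\setminus0).
\]
It is even in $\xi$, because the $\psi_j$ are real. Taking $E=\Op_h(A)$ in \eqref{eq:bessel} gives $\int|A|^2d\mu_0\le C\int|A|^2dx\,d\xi$. So $\mu_0$ has a bounded density.

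Suppose that $H\notin[1,2]$ on the support of $A$, and let $F'$ be smooth at a small distance $\delta$ from $F$. Then
\[
\Op_h(A)=h^{-1}\Op_h\Big(\frac A{H'-\lambda_j/h}\Big)(L'-\lambda_j)+O(h).
\]
By Lemma \ref{lem:rough}(i), $(L'-\lambda_j)\psi_j=(L'-L)\psi_j$ has $H^1$ norm at most $C\delta\|\psi_j\|_0$. Hence $\|\Op_h(A)\psi_j\|_0\le(C\delta+o(1))\|\psi_j\|_0$, with $C$ independent of $F'$. It follows that $\mu_0$ is supported in $\{1\le H\le2\}$.

\emph{Step 3: the transport equation.} For $B$ as in Lemma \ref{lem:rough}(ii), we have
\[
\langle(L^*B_h-B_hL)\psi_j,\psi_j\rangle=0 .
\]
Multiply by $h^{-1}/\#I_h$ and sum over $I_h$. By Lemma \ref{lem:rough}(ii), \eqref{eq:bessel} and the Cauchy--Schwarz inequality, replacing $L$ by $L'$ changes the result by $O(\delta)$. Plemelj's identity gives $L'^*-L'=[S',L']S'^{-1}$. So $L'^*B_h-B_hL'$ has principal symbol
\[
\frac{h^2}i\Big(\{H',B\}+\frac{\{s',H'\}}{s'}B\Big)=\frac{h^2}i\,s'\{H',B/s'\}.
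\]
Let $h\to0$ and then $F'\to F$. By density, the measure $\mu=s\mu_0$ satisfies
\begin{equation}\label{eq:transport}
\int\{H,B\}\,d\mu=0\qquad\text{for all }B\in C_c^1(T^*M\setminus0).
\end{equation}

The projection of Liouville measure on $\{1\le H\le2\}$ to $X$ is a constant multiple of $a_+^2\,dm$. So $\mu$ projects to $g\,a^2dm$, with $g$ bounded, even, and zero where $a\le0$. Let $B_0\in C_c^1(\{a\ne0\})$, and apply \eqref{eq:transport} to $B_0(z)\chi(H)$, where $\chi\in C_c^\infty(0,\infty)$ and $\chi(E)=E^{-2}$ on $[1,2]$. Since $H^2|\xi|_{g_0}^2=a^2$, we obtain $\int g\,YB_0\,dm=0$.

The support condition on $B_0$ can be dropped. Indeed, by \eqref{eq:Y}, applying $Y$ to a cutoff in the variable $a/\eta$ gives a uniformly bounded function supported in $\{\eta\le|a|\le2\eta\}$, whose measure tends to zero with $\eta$. Thus $g$ is a weak first integral, and it is constant on the components of $\{a>0\}$.

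Over a point of $M_+$, the set $\{a>0\}$ is a circle or a pair of antipodal arcs. Modulo the antipodal map, its components therefore correspond to those of $M_+$. Liouville measure on $\{1\le H\le2\}$ projects to a constant multiple of $\rho_+d\sigma$. Hence the projection of $\mu$ to $M$ is, on each component of $M_+$, a constant multiple of $\rho_+d\sigma$, and it has no mass elsewhere.

\emph{Step 4: the energy.} Let $u_j=\mathcal S\phi_j$ and $\chi\in C_c^\infty(\R^3)$. Integration by parts gives
\[
\int\chi\,de_j=\langle(\chi\circ F)S\psi_j,\psi_j\rangle+\frac12\int_{\R^3}u_j^2\,\Delta\chi\,dx .
\]
The $u_j$ are orthonormal in $\dot H^1(\R^3)$, so the last term tends to zero by Rellich's theorem.

The frequencies of $\psi_j$ outside $[\eps/h,1/(\eps h)]$ contribute $O(\eps^2)$ to the average of $\|\psi_j\|_{-1/2}^2$ over $I_h$. For the low frequencies, this holds because they span a space of dimension $O(\eps^2h^{-2})$. For the high ones, it follows from $\|\psi_j\|_{1/2}\le C/h$. Approximate $(\chi\circ F)S$, as an operator from $H^{-1/2}$ to $H^{1/2}$, by its smooth counterpart, insert a frequency cutoff, and let $\eps\to0$. The average of $\int\chi\,de_j$ then tends to $\int(\chi\circ F)\,d\mu$. Taking $\chi=1$ near $\partial D$ shows that $\mu$ has mass one. By Step 3, the limit of the averages lies in $\mathcal C$.
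\end{proof}

\section{Scattering of plasmon rays by corrugations}\label{sec:screens}

In this section $F$ is smooth, and we perturb it to $F+f\nu$. With the frame of \eqref{eq:symbols}, define on $X$
\begin{equation}\label{eq:b}
b=3\,\II(\bt,\bt)^2+6\,\II(\be,\bt)^2-2K .
\end{equation}
The curve $\{H(x,\cdot)=\pm1\}$ has polar equation $|\xi|=|\II(\bt,\bt)|/4$. Differentiating twice in the angle shows that its curvature vanishes exactly where $b=0$. Over a point with $\II\neq0$, the function $b$ is a trigonometric polynomial in the angle, and it is positive where $|\II(\bt,\bt)|$ is maximal. So it has finitely many zeros in that fibre.

\subsection{A single screen}
Let $(x,y)$ now denote local coordinates on $M$. A \emph{crossing set} is a compact set $Q\subset X$, lying over the line $x=0$, on which $a$, $b$ and $dx(v)$ do not vanish. Near each point of $Q$, the energy surface is a graph $\xi_1=-\Lambda(x,y,p)$, where $p=\xi_2$. Trajectories parametrized by $x$ satisfy
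\[
y'=\partial_p\Lambda,\qquad p'=-\partial_y\Lambda,\qquad\text{and}\quad\partial_p^2\Lambda\ne0 .
\]
We \emph{label} an unperturbed trajectory by the value $\zeta\in\R^2$ of $(y,p)$ at $x=0$, and write $y(x,\zeta)$ for its position. A perturbed trajectory has a constant label between visits to the support of $f$. The statements below concern labels near $Q$. They are local, and a finite cover of $Q$ makes them uniform.

Fix a cutoff $\chi_0(y)$ equal to $1$ near $\pi Q$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on a symmetric interval whose interior contains all slopes $y'$ that occur on $Q$. A \emph{screen} of wavelength $\ell$, position $x_0$ and phase $\varpi$ is the function
\begin{equation}\label{eq:screen}
f=\ell^{3+1/40}\chi(q)\chi_0(y)\cos\Big(\frac{y+wq^2/2}{\ell}+\varpi(y)\Big),\qquad w=\ell^{3/4},\quad q=\frac{x-x_0}w .
\end{equation}
We require $|\varpi^{(i)}|\le C_i\ell^{-i/2}$ for $i\ge1$. Then $\|f\|_{C^3}=O(\ell^{1/40})$.

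\begin{Lemma}\label{lem:screen}
Let $\ell$ and $|x_0|$ be small, and put $d=\ell^{9/10}$. Passage through the screen with phase $\varpi+\omega$, where $\omega$ is a constant, changes the label by
\[
\zeta\mapsto\zeta+d\,V(x_0,\zeta)\cos\big(y(x_0,\zeta)/\ell+\vartheta(\zeta)+\omega\big)+E(\zeta,\omega),
\]
where
\[
|\partial_\zeta\vartheta|\le C\ell^{-1/2},\qquad |E|+\ell|\partial_\zeta E|+|\partial_\omega E|\le C\ell^{1+1/40}.
\]
The vector field $V$ is smooth, does not depend on $\ell$ or $\varpi$, and satisfies
\begin{equation}\label{eq:twist}
|\det(V(x_1,\zeta),V(x_2,\zeta))|\ge c|x_1-x_2| .
\end{equation}
\end{Lemma}

\begin{proof}
Put $\eps=\ell^{1/40}$. The symbol of $F+f\nu$ is a smooth function of $(x,y,\xi)$ and the $2$-jet of $f$. By \eqref{eq:symbols}, the perturbed function $\Lambda^f$ satisfies
\[
\Lambda^f-\Lambda=c_0(x,y,p)\,(\xi_2^2f_{xx}-2\xi_1\xi_2f_{xy}+\xi_1^2f_{yy})+O(\eps\ell^2),\qquad c_0\ne0 .
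\]
Each derivative of the remainder in $x$ or $y$ costs at most $\ell^{-1}$, and derivatives in $p$ or $\omega$ cost nothing.

Let $(\delta y,\delta p)$ be the deviation from the unperturbed trajectory with the same incoming label. Hamilton's equations give
\[
|\delta p'|\le C(\eps+|\delta y|+|\delta p|),\qquad |\delta y'|\le C(\eps\ell+|\delta y|+|\delta p|).
\]
The screen has width $O(w)$, so $\delta p=O(\eps w)$ and $\delta y=O(\eps w^2)$ inside it. Let $\partial_*$ stand for $\ell\partial_\zeta$ or $\partial_\omega$. The differentiated equations give the same inequalities for $\partial_*\delta p$ and $\partial_*\delta y$, with $\eps$ multiplied by $1+|\partial_*\delta y|/\ell+|\partial_*\delta p|$. Since $w^2\ll\ell$, the same bounds follow for these derivatives. All error estimates below therefore persist after applying $\partial_*$.

Let $y_0,y_0'$ be the position and slope of the unperturbed trajectory at $x_0$, and freeze $c_0$ and $\xi$ there. Inside the screen, $y=y_0+wy_0'q+O(w^2)$. Along the trajectory, the force $-\partial_y(\Lambda^f-\Lambda)$ thus equals
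\[
-\eps c_0\chi(q)(\xi_2q-\xi_1)^2\sin\Big(\frac{y_0}\ell+\varpi(y_0)+\omega+\frac w\ell\Big(y_0'q+\frac{q^2}2\Big)\Big)+O(\eps\ell^{1/4}).
\]
Indeed, the relative errors are $\ell/w$ from lower-order terms in the derivatives of $f$, $w\ell^{-1/2}$ from the variation of $\varpi$, $w^2/\ell$ from the bending of the ray, and $w$ from freezing the coefficients.

Integrate with $dx=w\,dq$. The error contributes $O(\eps\ell)$. The main term has a single, nondegenerate stationary point $q=-y_0'$. By stationary phase, the total kick is
\[
\delta p=\pm\sqrt{2\pi}\,\eps(\ell w)^{1/2}c_0(\xi_1+y_0'\xi_2)^2\sin\Big(\frac{y_0}\ell+\varpi(y_0)+\omega-\frac{wy_0'^2}{2\ell}+\frac\pi4\Big)+O(\eps\ell).
\]
Here $\eps(\ell w)^{1/2}=d$. By Euler's identity, $\xi_1+y_0'\xi_2=-H/\partial_{\xi_1}H\ne0$. Passing to labels adds an error $O(wd+d^2+\eps w^2)=O(\eps\ell)$.

The field $V(x_0,\cdot)$ is a nonzero multiple of the field $\partial_p$ at $x=x_0$, written in label coordinates. Transported from $x_1$ to $x_2$, the vector $\partial_p$ acquires the $y$-component $(x_2-x_1)\partial_p^2\Lambda+O(|x_2-x_1|^2)$. This proves \eqref{eq:twist}.
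\end{proof}

\subsection{A cascade of screens}
For a small $\ell_0$, set
\[
\ell_k=\ell_0^{(21/20)^k},\qquad d_k=\ell_k^{0.9},\qquad \sigma_k=\ell_k^{0.01},\qquad \varrho_k=\sigma_kd_k .
\]
The exponents are chosen so that
\begin{equation}\label{eq:scales}
\ell_k/\varrho_{k+1}=\ell_k^{0.0445},\qquad d_{k+1}/\varrho_k=\ell_k^{0.035}.
\end{equation}
A \emph{block} of level $k$ and depth $J\ge k$, centred at $x_0$, contains two screens of wavelength $\ell_k$ at $x_{1,2}=x_0\mp\sigma_k/4$. The rest is defined recursively.
\begin{itemize}
\item If $k<J$, these two screens have phase zero. The block also contains four independent blocks of level $k+1$ and depth $J$, centred at $x_0\pm\sigma_k/8$ and $x_0\pm3\sigma_k/8$.
\item If $k=J$, the two screens have independent random phases of the form
\[
\varpi(y)=\sum_{i\in\mathbb Z}\omega_i\,\chi_1(y/r-i),\qquad r=\ell_J^{1/2}.
\]
Here $\chi_1\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$, and the $\omega_i$ are independent and uniform on $[0,2\pi]$.
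\end{itemize}
For small $\ell_k$, the screens have disjoint supports inside $|x-x_0|<\sigma_k/2$. Their sum has $C^3$ norm $O(\ell_k^{1/40})$, uniformly in $J$. Two realizations differ by $O(\ell_J)$ in $C^2$. Each variable $\omega_i$ affects the surface only in the interior of a closed disc of radius $Cr$, which we call its \emph{cell}. There are $O(4^J/r)$ cells.

Let $\Theta=(\Theta_1,\Theta_2)$ be uniform on the torus $\mathbb T^2$ and put $\Xi=(\cos\Theta_1,\cos\Theta_2)$. Let $\mathsf G_k(\zeta,\cdot)$ be the law of
\[
\zeta+\mathsf M(\zeta)\Xi,\qquad \mathsf M(\zeta)=d_k\big(V(x_1,\zeta),V(x_2,\zeta)\big).
\]
By \eqref{eq:twist}, $\|\mathsf M^{-1}\|\le C/\varrho_k$. For probability measures, $\|\cdot\|$ denotes the total variation distance, normalized to be at most one.

\begin{Lemma}\label{lem:TV}
If $R:\mathbb T^2\to\R^2$ satisfies $\|R\|_{C^1}\le\eps\varrho_k$, then the law of $\zeta+\mathsf M(\zeta)\Xi+R(\Theta)$ is within $C\eps^{1/3}$ of $\mathsf G_k(\zeta,\cdot)$. In particular, translating $\mathsf G_k(\zeta,\cdot)$ by a vector of length $\eps\varrho_k$, or moving $\zeta$ by such a vector, changes this law by $O(\eps^{1/3})$.
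\end{Lemma}

\begin{proof}
After applying $\mathsf M^{-1}$, we compare $\Xi+R(\Theta)$ with $\Xi$, where now $\|R\|_{C^1}\le C\eps$. The density of $\Xi$ is $p_0(\xi)=\pi^{-2}(1-\xi_1^2)^{-1/2}(1-\xi_2^2)^{-1/2}$. Discard the angles for which some $|\sin\Theta_i|$ is less than $\eps^{1/3}$. They have probability $O(\eps^{1/3})$.

Four squares remain. On each of them $\xi=\Xi$ is a coordinate, with density $p_0/4$, and $1-|\xi_i|\ge c\eps^{2/3}$. In this coordinate $R$ has size $O(\eps)$ and Lipschitz constant $O(\eps^{2/3})$. So $\xi\mapsto\xi+R$ is injective, has Jacobian $1+O(\eps^{2/3})$, and changes $p_0$ by a factor $1+O(\eps^{1/3})$. The retained part of the law therefore has density at most $(1+C\eps^{1/3})p_0$ and mass at least $1-C\eps^{1/3}$. This proves the first claim. The others follow, since $\mathsf M$ is Lipschitz.
\end{proof}

The next result is the core of the construction. Its bound does not depend on the depth, although all the randomness sits at level $J$.

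\begin{Proposition}\label{prop:block}
Let $\mathsf N(\zeta,\cdot)$ be the law of the exit label of a trajectory that enters a block of level $k$ and depth $J$ with label $\zeta$. If $\ell_k$ and $|x_0|$ are small enough, then for all $J\ge k$ and all $\zeta$ near $Q$,
\[
\|\mathsf N(\zeta,\cdot)-\mathsf G_k(\zeta,\cdot)\|\le C\ell_k^{1/200}.
\]
Consequently,
\begin{equation}\label{eq:feller}
\|\mathsf N(\zeta,\cdot)-\mathsf N(\zeta',\cdot)\|\le C\ell_k^{1/200}+C\big(|\zeta-\zeta'|/\varrho_k\big)^{1/3}.
\end{equation}
\end{Proposition}

\begin{proof}
Blocks are symmetric in structure, so we may assume that the screen at $x_1$ is met first. By Lemma \ref{lem:screen}, a block of level $k$ moves labels by at most $C\sum_{i\ge0}4^id_{k+i}\le C'd_k$. We work in a fixed ball of labels. At level $k$ we consider labels at distance at least $10C'd_k$ from its boundary, so that all intermediate labels are admissible at level $k+1$. Let $\eps_k$ be the supremum of $\|\mathsf N-\mathsf G_k\|$ over such labels and over the blocks of level $k$ that occur. We write $\ell=\ell_k$ and $d=d_k$.

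\emph{The case $k=J$.} The ray crosses each screen within $o(r)$ of a point determined by $\zeta$. There, one of the functions $\chi_1(y/r-i)$ is identically $1$. Condition on all the other variables, and call the two remaining ones $\omega_1,\omega_2$. By Lemma \ref{lem:screen}, the successive labels are
\[
\zeta_1=\zeta+dV(x_1,\zeta)\cos\Theta_1+E_1(\zeta,\omega_1),\qquad
\zeta_2=\zeta_1+dV(x_2,\zeta_1)\cos\Theta_2+E_2(\zeta_1,\omega_2).
\]
Here $\Theta_1-\omega_1$ is constant, and $\Theta_2-\omega_2$ is a function of $\zeta_1$ with gradient $O(1/\ell)$. Thus $\Theta$ is uniform on $\mathbb T^2$. At fixed $\Theta_2$, we have $\partial_{\Theta_1}\zeta_1=O(d)$ and $\partial_{\Theta_1}\omega_2=O(d/\ell)$. It follows that $\zeta_2=\zeta+\mathsf M(\zeta)\Xi+R(\Theta)$ with
\[
\|R\|_{C^1}\le C\ell^{1/40}d=C\ell^{0.015}\varrho_J .
\]
Lemma \ref{lem:TV} gives $\eps_J\le C\ell_J^{1/200}$.

\emph{The case $k<J$.} The ray meets a sub-block, a screen, two sub-blocks, a screen and a sub-block, in that order. At a cost of $4\eps_{k+1}$, replace each sub-block by its kernel $\mathsf G_{k+1}$.

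Consider one of the two screens, at $x_i$, together with the kernels just before and after it. Let $\zeta_0$ be the label entering the first kernel, and $\zeta'$ the label leaving it. Choose a bounded vector $\mathbf n$ with $\partial_\zeta y(x_i,\zeta_0)\cdot\mathbf n=1$, and let $\omega$ be an independent variable, uniform on $[0,2\pi]$. By Lemma \ref{lem:TV}, replacing $\zeta'$ by $\zeta'+\ell\omega\mathbf n$ costs $O((\ell/\varrho_{k+1})^{1/3})$. This shift advances the phase in Lemma \ref{lem:screen} by $\omega+O(\ell^{1/2})$. The label after the screen is then
\[
\zeta'+dV(x_i,\zeta')\cos\Theta_i+O(\ell),
\]
with $\Theta_i$ uniform and independent of $\zeta'$. By Lemma \ref{lem:TV} for the following kernel, dropping the term $O(\ell)$ costs $O((\ell/\varrho_{k+1})^{1/3})$ again.

Both screens have now been replaced by kicks with independent uniform phases. Condition on the variables $\Xi$ of the four kernels $\mathsf G_{k+1}$. The exit label is $\zeta+\mathsf M(\zeta)\Xi+R(\Theta)$, with $\|R\|_{C^1}\le C(d_{k+1}+d^2)\le Cd_{k+1}$. Lemma \ref{lem:TV} and \eqref{eq:scales} yield
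\[
\eps_k\le4\eps_{k+1}+C\ell_k^{1/200}.
\]
Since $\ell_k$ decays doubly exponentially, $\eps_k\le C\sum_{i\ge0}4^i\ell_{k+i}^{1/200}\le C\ell_k^{1/200}$. Finally, \eqref{eq:feller} follows from Lemma \ref{lem:TV}.
\end{proof}

\section{Localization of plasmon resonances on generic particles}\label{sec:generic}

For $A\in C^\infty(X)$ and $\eps>0$, define the open set
\[
\mathcal O(A,\eps)=\{F\in\mathcal E:\ \|A-Y_FB\|_{L^1}<\eps\text{ for some }B\in C^\infty(X)\}.
\]
If $F\in\mathcal O(A,\eps)$, every weak first integral satisfies $|\int gA\,dm|\le\eps\|g\|_\infty$. We call $z\in X$ \emph{regular} if $a$, $b$ and $K$ are all nonzero at $z$.

\subsection{Local ergodicity}

\begin{Proposition}\label{prop:local}
Let $F_*\in\mathcal E$ be smooth and let $z_*$ be regular for $F_*$. There are an open neighbourhood $\mathcal N$ of $F_*$ and a ball $U\ni z_*$ such that $\mathcal O(A,\eps)$ is dense in $\mathcal N$ for every $\eps>0$ and every real $A\in C_c^\infty(U)$ with $\int A\,dm=0$.
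\end{Proposition}

\begin{proof}
\emph{Step 1: the main block.} Near $\pi z_*$ we have $K\neq0$, so $v$ vanishes in no direction. By \eqref{eq:noloop}, there are $c,t_0>0$ and a closed disc $W$ centred at $\pi z_*$ with the following property. For every smooth $F$ near $F_*$, a trajectory with $\pi z(0)\in W$ satisfies
\begin{equation}\label{eq:W}
\begin{aligned}
&\dist(\pi z(t),\pi z(t'))\ge c|t-t'| &&\text{for }|t|,|t'|\le t_0,\\
&\pi z(t)\notin W &&\text{for }t_0/2\le t\le t_0 .
\end{aligned}
\end{equation}
Let $W'$ be a smaller concentric disc. Choose a small $t_*<t_0/2$, and coordinates in which the orbit of $z_*$ crosses $x=0$ transversally at time $t_*$. Take $U$ and $\mathcal N$ so small that the following holds for every smooth $F\in\mathcal N$. The trajectories from $\overline U$ stay over the interior of $W'$, with $\dot x>0$, up to time $2t_*$, and they cross $x=0$ during $[3t_*/4,5t_*/4]$ at points that form a crossing set.

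Fix a smooth $F\in\mathcal N$ for which $\II$ vanishes nowhere. Such embeddings are dense, because $\II=0$ imposes three conditions on a surface. Place a block of level $0$ and depth $J$ on $x=0$, inside $W'$. Fix $\ell_0$ so small that this perturbation is as small in $C^3$ as we wish, and that trajectories from $U$ leave the block during $[t_*/2,3t_*/2]$. By \eqref{eq:feller}, we may also assume that there is $\varrho_*>0$, independent of $J$, such that
\begin{equation}\label{eq:overlap}
\text{points of $U$ at distance at most $\varrho_*$ have exit laws within distance $1/2$.}
\end{equation}

\emph{Step 2: the guard blocks.} We now add further blocks. Their only purpose is to prevent a ray from returning to a cell it has already visited.

Fix a large $T\ge t_0$ and a small $\eps_1>0$. Since $\II$ vanishes nowhere, there is $\eta>0$ such that $m\{|a|<\eta\}\le\eps_1$ for all the perturbed surfaces under consideration. Since $|Ya|\le C|a|$, there is $\eta'>0$ such that a trajectory starting with $|a|\ge\eta$ keeps $|a|\ge3\eta'$ up to time $4T$. By \eqref{eq:noloop}, there is $s_0\in(0,t_0/4]$ such that
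\begin{equation}\label{eq:s0}
\dist(\pi z(t),\pi z(t'))\ge\tfrac14\eta'|t-t'|\qquad\text{if }|a(z(t))|\ge\eta'/2\text{ and }|t-t'|\le s_0 .
\end{equation}
Choose $\tau\le s_0/10$ so small that trajectories starting outside $W$ stay away from $W'$ for time $2\tau$. Step 5 will impose one more smallness condition on $\tau$, depending only on $t_*$. Put $n=\lceil T/\tau\rceil$.

Let $X'=\{z:\pi z\notin W,\ |a_F(z)|\ge\eta'\}$. Take a triangulation of $M$ so fine that every trajectory of $Y_F$ starting in $X'$ meets an edge within time $\tau/2$. For almost every starting point, the first meeting takes place at a positive time, in the interior of an edge, transversally, and with $b\ne0$. Indeed, in each fibre over an edge, $b=0$ or tangency occurs at only finitely many points, so the bad meeting points form a set of area zero. Choose a compact set $\mathcal G\subset X'$ of good starting points with
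\[
m(X'\setminus\mathcal G)\le\eps_1/n .
\]
Their first meeting points form crossing sets over finitely many edges. On each of these edges, place an independent block of level $k_J=J-J_0$ and depth $J$, with $\chi_0$ supported in the interior of the edge. Here $J_0$ is a fixed integer with $(21/20)^{J_0}\ge24$.

For large $J$, the guard blocks are disjoint from each other and from $W'$, and their $C^3$ norms tend to zero. Let $\omega$ denote the collection of all the random variables, $F^\omega$ the resulting smooth embedding, and $\Phi^\omega_t$ its flow. In Steps 3 and 4, $J\to\infty$ and constants may depend on all the other parameters.

\emph{Step 3: a Markov chain.} Let $z_0$ have law $m$, and let $t_1,t_2,\dots$ be independent and uniform on $[\tau,2\tau]$. The \emph{true chain} is $z_k=\Phi^\omega_{t_k}z_{k-1}$. The \emph{refreshed chain} is defined in the same way, but with an independent copy of $\omega$ in each step. It is a Markov chain, and its transition operator $\mathsf P$ preserves $m$. At the $n$ refreshment times, $a$ and $v$ jump by $O(\ell_J)$. For large $J$, its trajectories therefore satisfy \eqref{eq:W} and \eqref{eq:s0} with slightly smaller constants, and keep $|a|\ge2\eta'$ if they start with $|a|\ge\eta$.

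We claim that, for some $c>0$ and all measurable $\psi$ with $0\le\psi\le1$,
\begin{equation}\label{eq:smooth}
\mathsf P\psi\le Cr^c+Cr^{-1/2}\int\psi\,dm\qquad\text{on }\mathcal G .
\end{equation}
Let $z\in\mathcal G$ and $\dist(z,z')\le\varrho':=\varrho_{k_J}^2$. We couple one step from $z$ with one step from $z'$. The two rays reach their first guard block with labels that differ by $O(\varrho')$. By \eqref{eq:feller}, their exit labels can be made equal with probability $1-O(\ell_{k_J}^{1/200})$. Their exit times are less than $\tau$ and differ by $O(\sigma_{k_J})$. So the remaining durations of the steps can be made equal with probability $1-O(\sigma_{k_J})$.

By transversality and \eqref{eq:s0}, the rest of the step does not return to the part of this block near the crossing point. It is thus governed by variables independent of those just used, and we take these to be the same for both rays. Hence $|\mathsf P\psi(z)-\mathsf P\psi(z')|\le Cr^c$. Average over $z'$, using $\int\mathsf P\psi\,dm=\int\psi\,dm$ and $\varrho'^3=\ell_{k_J}^{5.46}\ge r^{1/2}$. This proves \eqref{eq:smooth}.

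\emph{Step 4: recollisions are rare.} We claim that for large $J$
\begin{equation}\label{eq:couple}
\text{the laws of $(z_0,\dots,z_n)$ for the two chains are within distance $3\eps_1$.}
\end{equation}
Run the refreshed chain, and reveal each variable when its cell is first reached. Assign to $\omega$ the value used in that step, and use fresh values for the cells that are never reached. The path up to the first visit of a cell does not depend on the variable of that cell. Hence $\omega$ has the correct law and is independent of $z_0$ and the $t_k$. The two chains then coincide, unless the refreshed trajectory meets some cell in two different steps.

Discard the following events for the refreshed chain:
\begin{enumerate}
\item[(a)] $|a(z_0)|<\eta$;
\item[(b)] $z_k\in X'\setminus\mathcal G$ for some $k<n$;
\item[(c)] $\pi z_k$ lies within $C_1r$ of a cell for some $k\le n$, where $C_1$ is a large constant.
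\end{enumerate}
By stationarity, their total probability is at most $2\eps_1+O(4^Jr)$.

Suppose that none of them occurs, and that a cell is met at times $t<t'$ in different steps. If $t'-t\le s_0$, then \eqref{eq:s0} gives $t'-t=O(r)$, and (c) occurs. So $t'-t>s_0$. Either the trajectory stays outside $W$ during $[t,t+s_0]$, or it is over $W$ at some time $t''$ in this interval. In the second case, \eqref{eq:W} shows that $t'>t''+t_0$ and that the trajectory is outside $W$ during $[t''+t_0/2,t''+t_0]$. In both cases, $[t,t']$ contains an interval of length $10\tau$ spent outside $W$. So a complete step starting in $\mathcal G$ lies strictly between the two visits.

Fix a cell, and let $\varphi(z)$ be the probability that a step from $z$ meets it. A trajectory that meets the cell spends time at least $cr$ in a set of measure $O(r^2)$. Since the flows preserve $m$, this gives $\int\varphi\,dm=O(r)$. Fix $k<i<k'$. By the Markov property and \eqref{eq:smooth}, applied to $\psi=\mathsf P^{k'-i-1}\varphi$, the probability that steps $k$ and $k'$ meet the cell while step $i$ starts in $\mathcal G$ is $O(r(r^c+r^{1/2}))$. Summing over the $O(4^J/r)$ cells and over $k,i,k'$ gives $O(4^J(r^c+r^{1/2}))$. This tends to zero, because $r$ decays doubly exponentially in $J$. We have proved \eqref{eq:couple}, and we now fix such a $J$.

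\emph{Step 5: the variance.} From now on, constants depend only on $F$, $A$ and $\ell_0$. For the refreshed chain,
\begin{equation}\label{eq:var}
\mathbb E\Big|\frac1n\sum_{k=0}^{n-1}A(z_k)\Big|^2=\int A\bar A\,dm,\qquad \bar A=\frac1nA+\sum_{k=1}^{n-1}\frac{2(n-k)}{n^2}\,\mathsf P^kA .
\end{equation}
Summation by parts gives $\|(1-\mathsf P)\bar A\|_\infty\le C/n$, and clearly $\|\bar A\|_\infty\le C$. Let $n_0=\lceil t_0/\tau\rceil$. For $k\le n_0$,
\[
\mathbb E|\bar A(z_k)-\bar A(z_0)|^2=2\int\bar A\,(1-\mathsf P^k)\bar A\,dm\le Ck/n\le C/T .
\]
By \eqref{eq:couple}, the same bound holds for the true chain after adding $C\eps_1$. Choose $k$ uniformly in $\{1,\dots,n_0\}$, and let $\mathsf R(z,\cdot)$ be the law of $z_k$ for the true chain started at $z$. Then
\begin{equation}\label{eq:diss}
\int\mathcal D\,dm\le C(T^{-1}+\eps_1),\qquad \mathcal D(z)=\int|\bar A(z')-\bar A(z)|^2\,\mathsf R(z,dz').
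\end{equation}

The measure $\mathsf R(z,\cdot)$ is the law of $\Phi_t^\omega z$ at the independent time $t=t_1+\dots+t_k$. On $[0,t_0]$, the density of $t$ is $1/n_0$ times the renewal density of the uniform law on $[\tau,2\tau]$. By the renewal theorem \cite[Ch.~XI]{Fe}, that renewal density is asymptotic to $2/(3\tau)$ as $t/\tau\to\infty$. For small $\tau$, the density of $t$ is therefore at least $1/(4t_0)$ on $[t_*/2,2t_*]$.

Let $z,\tilde z\in U$ be at distance at most $\varrho_*$. By \eqref{eq:overlap}, their trajectories can be coupled so as to leave the main block at the same point with probability at least $1/2$. They then follow the same unperturbed arc for time $t_*/2$. So $\mathsf R(z,\cdot)$ and $\mathsf R(\tilde z,\cdot)$ have a common part of mass at least $t_*/(16t_0)$. Consequently,
\[
|\bar A(z)-\bar A(\tilde z)|^2\le C(\mathcal D(z)+\mathcal D(\tilde z)).
\]
Cover $U$ by finitely many overlapping open subsets of diameter at most $\varrho_*$. Integrating the last inequality over each of them and using \eqref{eq:diss}, we find that $\bar A$ is within $C(T^{-1}+\eps_1)^{1/2}$ of a constant in $L^2(U)$. Since $A$ is supported in $U$ and has mean zero, the quantity \eqref{eq:var} is at most $C(T^{-1}+\eps_1)^{1/2}$. By \eqref{eq:couple}, the same is true for the true chain.

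Let $\Pi_\omega$ be the orthogonal projection onto the $\Phi^\omega$-invariant functions in $L^2(m)$. Every average of time translates of $A$ has projection $\Pi_\omega A$, so its norm is at least $\|\Pi_\omega A\|_{L^2}$. Thus
\[
\mathbb E\|\Pi_\omega A\|_{L^2}^2\le C(T^{-1}+\eps_1)^{1/2}.
\]
If $T$ was chosen large and $\eps_1$ small, some $\omega$ satisfies $\|\Pi_\omega A\|_{L^2}<\eps$. Put
\[
B=-\frac1{T'}\int_0^{T'}(T'-t)\,A\circ\Phi_t^\omega\,dt,\qquad\text{so that}\quad A-Y_{F^\omega}B=\frac1{T'}\int_0^{T'}A\circ\Phi_t^\omega\,dt .
\]
For large $T'$, von Neumann's ergodic theorem gives $F^\omega\in\mathcal O(A,\eps)$. As $F^\omega$ can be taken arbitrarily close to $F$, the proof is finished.
\end{proof}

\subsection{Generic ergodicity and the curvature law}

\begin{Theorem}\label{thm:generic}
The ergodic embeddings contain a dense $G_\delta$ subset of $\mathcal E$.
\end{Theorem}

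\begin{proof}
Let $U\subset X$ be an open ball, and let $\mathcal W_U$ be the open set of embeddings for which $a\ne0$ on $\overline U$. Let $A\in C_c^\infty(U)$ be real with mean zero. We first show that $\mathcal O(A,\eps)$ is dense in $\mathcal W_U$.

For a dense set of smooth $F_1\in\mathcal W_U$, the set
\[
Z=U\cap\big(\{b=Yb=0\}\cup\{K=YK=0\}\big)
\]
is a union of two submanifolds of dimension one. To see this, fix $z\in\overline U$, and let $l$ be a function on $M$ that vanishes at $\pi z$ and has differential $z$ there. At $z$, the normal variation $f=l^2$ changes only the entry $\II(\be,\be)$. The derivatives of $b$ and $K$ with respect to this entry are $-2\,\II(\bt,\bt)$ and $\II(\bt,\bt)$, which are nonzero. The variation $f=l^3$ leaves $b$, $K$ and $Y$ unchanged at $z$. It changes $Yb$ and $YK$ by nonzero multiples of $\II(\bt,\bt)\,dl(v)$, and $dl(v)=a\ne0$. The assertion now follows from Sard's theorem, applied to a finite-dimensional family of variations that realizes all $3$-jets at every point.

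Fix such an $F_1$. Let $\mathcal A$ be the set of all mean-zero functions allowed by Proposition \ref{prop:local}, for $F_*=F_1$ and all regular points $z_*$. We claim that $A$ lies in the $L^1$ closure of $\operatorname{span}\mathcal A+Y_{F_1}C^\infty(X)$. Suppose that $g\in L^\infty$ annihilates this space. Then $g$ is locally constant on the regular set and invariant under the flow of $F_1$. Every point of $U\setminus Z$ flows into the regular set in a short time, so $g$ is locally constant on $U\setminus Z$. This set is connected and has full measure in $U$. Hence $\int gA\,dm=0$, and the claim follows from the Hahn--Banach theorem.

We thus have $A_1,\dots,A_N\in\mathcal A$ and a smooth $B$ such that
\[
\Big\|A-\sum_iA_i-Y_FB\Big\|_{L^1}<\eps/2
\]
for $F=F_1$, and hence for all $F$ near $F_1$. By Proposition \ref{prop:local}, the open sets $\mathcal O(A_i,\eps/(2N))$ are dense near $F_1$, and so is their intersection. Therefore $\mathcal O(A,\eps)$ contains embeddings arbitrarily close to $F_1$.

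It follows that $\mathcal W_U\setminus\mathcal O(A,\eps)$ is nowhere dense. Let $U$ run through a countable base of balls. Let $A$ run through a countable $L^1$-dense family of mean-zero functions in $C_c^\infty(U)$, and $\eps$ through the reciprocals of the positive integers. If $F$ lies outside all the resulting nowhere dense sets, each of its weak first integrals is constant on every $U$ with $\overline U\subset\{a\ne0\}$. So $F$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:generic} and \ref{thm:QE}, the curvature law holds on a dense $G_\delta$ subset of $\mathcal E$. The embeddings for which $0$ is a regular value of $K$ form an open set. This set is dense by Sard's theorem, since $K$ is a submersion in the $2$-jet wherever $\II\ne0$. For such an embedding, $\{K\ne0\}$ is dense in $M$ and has finitely many components, each of which is contained in $M_\pm$ or disjoint from it. Hence $M_\pm$ has finitely many components. If $M_\pm$ is connected, $\mathcal C_\pm$ consists of a single measure, which gives the last assertion.
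\end{proof}

\begin{Remark}
The screen \eqref{eq:screen} has $C^{3,\beta}$ norm $O(\ell^{1/40-\beta})$. For $0<\beta<1/40$, the same proof therefore gives Theorem \ref{thm:main} for embeddings in the closure of $C^\infty$ in $C^{3,\beta}$. We do not claim genericity in the $C^\infty$ topology, nor convergence of the full sequence $e_j^\pm$. When $M_\pm$ is disconnected, the theorem does not determine how a given mode divides its energy among the components.
\end{Remark}

\end{document}
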